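\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\mathbb I}
\newcommand{\oY}{\overline Y}
\newcommand{\uY}{\underline Y}
\newcommand{\df}{\operatorname{def}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}

\title[BSDEs and local martingales]{Backward stochastic differential equations and local martingales: classification of solutions and a sharp uniqueness criterion}
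\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a scalar backward stochastic differential equation whose data grow at most linearly in a nonnegative local martingale $X$. Each solution of linear growth has a defect, which is a local martingale vanishing at maturity. We show that every possible defect is attained, by a smallest and a largest solution. We then find an integral test on the generator which is necessary and sufficient for the defect to determine the solution, whatever $X$ is. When the test holds, the equation and the associated quasi-linear PDE have a unique solution of linear growth if and only if $X$ is a martingale, in any dimension. When it fails, as it does for general Lipschitz generators of bounded growth in $z$, there is a one-dimensional martingale diffusion with a continuum of class \emph{D} solutions. We also determine which concave generators $\rho(|z|)$ admit a solution for every integrable terminal value.
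\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a horizon $T>0$, a $d$-dimensional Brownian motion $B$, and its augmented filtration $(\F_t)$. Let $X$ be a continuous process in $\R^d_+$ whose components are local martingales. It is a \emph{strict local martingale} if some component is not a martingale on $[0,T]$. We study
\begin{equation}\label{bsde}\tag{BSDE}
 Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s,\qquad 0\le t\le T,
\end{equation}
when $\xi$, $f$ and $Y$ grow at most linearly in $X$. If $dX=\sigma(X)\,dB$, $\xi=g(X_T)$, and $f$ depends on $\omega$ through $X_s$, the associated equation is
\begin{equation}\label{pde}\tag{PDE}
 -\partial_tu-\tfrac12 Tr(\sigma\sigma'\nabla^2u)-f(t,x,u,\nabla u\,\sigma)=0\ \text{ in }(0,T)\times(0,\infty)^d,\qquad u(T,\cdot)=g.
\end{equation}

For $f=0$, uniqueness among solutions of linear growth is equivalent to the martingale property of $X$. See \cite{ET,BX10,BKX} for one and two dimensions, and \cite{BX26} for nondegenerate multi-factor models. The nonlinear problem was introduced by Xing \cite{Xing}, for nonnegative data and generators which are Lipschitz and of bounded growth in $z$. When $X$ is a strict local martingale, Theorem 1.4 of that paper produces a class \emph{D} solution and, under a structural condition on $g$, a second solution. Corollary 1.7 there gives a one-parameter family if $f$ is also Lipschitz in $y$ and free of $z$. In the other direction, uniqueness for \eqref{pde} is obtained from a Lyapunov function, and is shown to be equivalent to the martingale property when $d=1$ and $f$ is free of $z$.

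One would like to know all the solutions, and one might expect the equivalence between uniqueness and the martingale property to hold throughout the setting of \cite{Xing}. The following example shows that it does not. Let $d=1$ and let $M$ be the stochastic exponential of $\int_0^\cdot (T-s)^{-1}dB_s$. It is a martingale on $[0,T)$ and tends to $0$ at $T$. Put
\[
 X_t=\E\Big[\int_0^TM_s\,ds\,\Big|\,\F_t\Big],\qquad Y_t=(T-t)^2M_t,\qquad Z_t=(T-t)M_t .
\]
Then $X$ is a martingale, $0\le Z\le X$, and $dY=-2Z\,dt+Z\,dB$. Hence both $(0,0)$ and $(Y,Z)$ solve \eqref{bsde} with $\xi=0$ and $f=2\min\{|z|,X_t\}$. Both are of class \emph{D}, since $Y\le TX$. So there are two sources of multiplicity: the loss of mass of $X$, and the dependence of $f$ on $z$.

The second source is connected with the theory of integrable data. Class \emph{D} solutions exist and are unique when $f$ has strictly sublinear power growth in $z$ \cite{BDHPS}. Fan, Hu and Tang \cite{FHT1,FHT2} extended this to moduli such as $|z|/(\log|z|)^{\lambda}$, $\lambda>1/2$, and their iterated-logarithmic refinements. They asked in \cite[Remark 2.3]{FHT1} whether existence persists for $\lambda\le1/2$. For Lipschitz generators of linear growth, existence and uniqueness are known under an integrability condition of type $L\exp(c\sqrt{\log L})$ \cite{HT,BHT}.

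\medskip
\noindent{\bf Our work:} Theorem \ref{thm:structure} sorts all solutions of linear growth by their defect and shows that every possible defect occurs. It needs no sign condition, no structural condition on the terminal value, and no bounded growth in $z$. In particular the solution set is infinite-dimensional for every strict local martingale. Theorem \ref{thm:test} gives a necessary and sufficient integral test for the defect to determine the solution for all $X$. Theorem \ref{thm:pde} carries both results over to \eqref{pde}, with no ellipticity and no Lyapunov function. Corollary \ref{cor:L1} answers the question of \cite{FHT1} in the negative and locates the exact threshold. The test concerns classes of generators: when it fails, we do not characterize the individual martingales for which uniqueness survives.

\medskip
Several tools are borrowed. The defect is the nonlinear version of the default of a local martingale \cite{ELY}. Building solutions by localization comes from \cite{BH}, and selecting among them by the values at the localizing times comes from \cite{Xing}. Lemma \ref{lem:lyap} is in the spirit of the Girsanov estimates of \cite{HT,BHT} and the test functions of \cite{FHT1,FHT2}.

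Section \ref{sec:main} states the results. Section \ref{sec:construct} constructs the solutions, Section \ref{sec:test} proves the integral tests, and Section \ref{sec:pde} treats \eqref{pde}.

\section{Main results}\label{sec:main}

\subsection{Notation and definitions}
For $x\in\R^d$ write $\underline x=\sum_ix^i$, and set
\[
 R_t=1+\underline X_t,\qquad \Gamma_t=R_t-\E[R_T\,|\,\F_t].
\]
Thus $\Gamma\ge0$, and $\Gamma_0>0$ exactly when $X$ is a strict local martingale. Let $\G$ be the space of continuous adapted processes $Y$ with $|Y|\le CR$ on $[0,T]$ for some constant $C$. Let
\[
 \N=\{N\in\G: N\text{ is a local martingale and }N_T=0\}.
\]
A process is of \emph{class D} if its values at stopping times $\tau\le T$ are uniformly integrable.

A \emph{solution} of \eqref{bsde} is a progressively measurable pair $(Y,Z)$ satisfying the equation, with $Y$ continuous and $\int_0^T(|Z_t|^2+|f(t,Y_t,Z_t)|)\,dt<\infty$ a.s. We identify it with $Y$. An It\^o process $dY=-F\,dt+Z\,dB$ is a \emph{supersolution} if $F_t\ge f(t,Y_t,Z_t)$, and a \emph{subsolution} if the reverse inequality holds.

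A \emph{rate} is a nonincreasing, locally Lipschitz function $b:[1,\infty)\to[0,\infty)$. We put
\[
 I_b(r)=\int_1^r b(s)^2\,\frac{ds}{s}.
\]

\subsection{Existence and classification of BSDE solutions}
The generator is progressively measurable and continuous in $y$. We assume that there are constants $K,L,\mu,\nu\ge0$ and a rate $b_0$ with $I_{b_0}(\infty)<\infty$ such that
\begin{align}
 &|\xi|\le KR_T,\tag{A1}\label{A1}\\
 &(y-y')\big(f(t,y,z)-f(t,y',z)\big)\le\mu(y-y')^2,\qquad |f(t,y,z)-f(t,y,z')|\le\nu|z-z'|,\tag{A2}\label{A2}\\
 &|f(t,y,z)|\le L(R_t+|y|)+b_0(R_t)|z|.\tag{A3}\label{A3}
\end{align}
Bounded growth in $z$ is the case $b_0=0$. The condition on $b_0$ cannot be dropped; see Remark \ref{rem:L1}.

\begin{defn}
The \emph{defect} of a solution with $\E\int_0^T|f(s,Y_s,Z_s)|\,ds<\infty$ is
\[
 \df(Y)_t=Y_t-\E\Big[\xi+\int_t^Tf(s,Y_s,Z_s)\,ds\,\Big|\,\F_t\Big].
\]
\end{defn}

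\begin{thm}\label{thm:structure}
Assume \eqref{A1}--\eqref{A3}.
\begin{enumerate}
\item[(i)] Every solution $Y\in\G$ has a defect, and $\df(Y)\in\N$. The defect is nondecreasing in $Y$, and it vanishes if and only if $Y$ is of class D.
\item[(ii)] For every $N\in\N$ there are solutions $\uY^N\le\oY^N$ in $\G$ with defect $N$. Any solution $Y\in\G$ satisfies $Y\le\oY^N$ if $\df(Y)\le N$, and $Y\ge\uY^N$ if $\df(Y)\ge N$.
\item[(iii)] If $X$ is a martingale, then $\N=\{0\}$. Otherwise $\{N\in\N:0\le N\le\Gamma\}$ is infinite-dimensional.
\end{enumerate}
\end{thm}

Let us compare this with \cite{Xing}. Assumptions (H1)--(H3) of that paper are as follows. The terminal value is $\xi=g(X_T)$, with $0\le g(x)\le K(1+\underline x)$. The generator $f(t,X_t,y,z)$ is continuous and nonnegative, satisfies \eqref{A2}, and obeys $f(t,x,0,z)\le H(t,\underline x)$. Here $H$ is locally bounded, and concave and nondecreasing in its second variable. Solutions are sought in
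\[
 \C=\Big\{Y:\ 0\le Y_t\le e^{\mu T}\Big(KR_t+\E\Big[\int_t^TH(s,\underline X_s)\,ds\,\Big|\,\F_t\Big]\Big)\Big\}.
\]

\begin{cor}\label{cor:xing}
Under (H1)--(H3) of \cite{Xing}, every $N\in\N$ with $0\le N\le K\Gamma$ is the defect of a solution $Y\in\C$, and $Y\ge N+\E[\xi\,|\,\F_\cdot]$. The class D solution $\uY^0$ is the smallest solution in $\C$.
\end{cor}

The choices $N=0$ and $N=K\Gamma$ give two solutions as in \cite[Theorem 1.4]{Xing}, without the assumption (H4) made there on $g$.

\begin{rem}
If $f$ is Lipschitz in $y$ and $N\ne0$, the solution in Corollary \ref{cor:xing} satisfies $Y_0>\uY^0_0$. Indeed, for large $c$, $e^{-ct}(Y_t-\uY^0_t)$ is a nonzero nonnegative supermartingale under an equivalent measure. This strict inequality is stated in \cite{Xing} under monotonicity alone, but it can then fail. Take $T=2$, let $X$ equal $1$ on $[0,1]$ and be a reciprocal Bessel process afterwards, and let $g(x)=x$ and $f=10(1-t)^+\sqrt{(2-y)^+}$. Every solution with $0\le N\le\Gamma$ has $0\le Y_1\le1$. Comparison with the ordinary differential equation on $[0,1]$ then gives $Y_0=2$.
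\end{rem}

\subsection{Uniqueness for a given defect}
We measure the dependence on $z$ by a Lipschitz rate $b$ and an oscillation bound $h$. Here $h:\R_+\to\R_+$ is concave, nondecreasing, and positive on $(0,\infty)$. Assume
\begin{equation}\tag{A4}\label{A4}
 |f(t,y,z)-f(t,y,z')|\le b_0(R_t)|z-z'|+\min\big\{b(R_t)|z-z'|,\ h(R_t+|y|)\big\}.
\end{equation}
The function $\ell(r)=\log\big(rh(1)/h(r)\big)$ is nonnegative and nondecreasing on $[1,\infty)$. The test is
\begin{equation}\tag{W}\label{W}
 I_b(\infty)<\infty\qquad\text{or}\qquad\int_1^\infty\Big(\frac{\ell(r)}{1+I_b(r)}\Big)^2\,dI_b(r)=\infty .
\end{equation}

\begin{thm}\label{thm:test}~
\begin{enumerate}
\item[(i)] Suppose that \eqref{W} holds. Let $X$ be arbitrary and assume \eqref{A1}--\eqref{A4}. If $Y,Y'\in\G$ are solutions with generator $f$ such that $Y_T\le Y'_T$ and $\df(Y)\le\df(Y')$, then $Y\le Y'$. Consequently $\df$ is an order isomorphism from the set of solutions of \eqref{bsde} in $\G$ onto $\N$. In particular, the solution in $\G$ is unique if and only if $X$ is a martingale.
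\item[(ii)] Suppose that \eqref{W} fails. Then there is a locally Lipschitz $\sigma:(0,\infty)\to(0,\infty)$ with the following properties, for every $T>0$ and $X_0>0$. The solution of $dX=\sigma(X)\,dB$ is a strictly positive martingale, and \eqref{bsde} with
\begin{equation}\label{model}
 \xi=0,\qquad f(t,y,z)=\min\{b(R_t)|z|,\ h(R_t)\}
\end{equation}
has a continuum of nonnegative class D solutions in $\G$.
\end{enumerate}
\end{thm}

The generator \eqref{model} satisfies \eqref{A2}--\eqref{A4} with $b_0=0$, so the two parts are exact converses. It also satisfies the assumptions of \cite[Theorem 1.4]{Xing} with $H(t,r)=h(1+r)$, and the solutions in (ii) lie in $\C$.

\begin{exa}[Linear oscillation]
For $h(r)=Cr$ we have $\ell=0$, and \eqref{W} reads $\int^\infty b(r)^2\,dr/r<\infty$. It holds for $b(r)\sim(\log r)^{-q}$ exactly when $q>1/2$. It fails for constant $b>0$, which is the general setting of \cite{Xing}.
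\end{exa}

\begin{exa}[Constant Lipschitz rate]
For constant $b>0$ and $h(r)=r^{1-\epsilon(r)}$, \eqref{W} reads $\int^\infty\epsilon(r)^2\,dr/r=\infty$. The sufficient condition in \cite[Remark 1.6]{Xing}, which rests on \cite{BDHPS}, corresponds to constant $\epsilon>0$. The test holds for $h(r)\sim re^{-(\log r)^p}$, $0<p<1$, exactly when $p\ge1/2$. It fails for $h(r)\sim r/(\log r)^q$, whatever $q>0$.
\end{exa}

The next statement does not involve $X$.

\begin{cor}\label{cor:L1}
Let $\rho:\R_+\to\R_+$ be concave, nondecreasing and Lipschitz, with $\rho(0)=0$.
\begin{enumerate}
\item[(i)] Suppose $\int_1^\infty\rho(r)^2r^{-3}dr<\infty$. Let $f$ satisfy \eqref{A2}, $|f(t,y,0)|\le L(1+|y|)$, and $|f(t,y,z)-f(t,y,z')|\le\rho(|z-z'|)$. Then \eqref{bsde} has exactly one class D solution for every $\xi\in L^1$.
\item[(ii)] Suppose the integral diverges, and let $f=\rho(|z|)$. Then some nonnegative $\xi\in L^1$ is not the terminal value of any nonnegative supersolution. In particular \eqref{bsde} has no class D solution for this $\xi$.
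\end{enumerate}
\end{cor}

\begin{rem}\label{rem:L1}
Part (ii) applies to $\rho(r)=r/\sqrt{\log(e+r)}$. It also applies to concave minorants comparable to the iterated-logarithmic moduli of \cite{FHT1} with $\lambda\le1/2$, which answers the question raised there. Next, take $\rho$ and $\xi$ as in (ii), $b_0(r)=\rho(r)/r$ and $X=\E[\xi\,|\,\F_\cdot]$. Since $\rho(|z|)\le LR+b_0(R)|z|$ for large $L$, the generator on the right admits no solution in $\G$. So Theorem \ref{thm:structure} fails for every such $b_0$ with $I_{b_0}(\infty)=\infty$.
\end{rem}

\subsection{Existence and uniqueness of viscosity solutions}
Let $E=(0,\infty)^d$. We make two assumptions.
\begin{enumerate}
\item[(A5)] The function $\sigma:E\to\R^{d\times d}$ is locally Lipschitz, and the solution $X^{t,x}$ of $dX=\sigma(X)\,dB$, $X_t=x$, never leaves $E$.
\item[(A6)] The functions $g(x)$ and $f(t,x,y,z)$ are continuous and satisfy \eqref{A1}--\eqref{A3} with $1+\underline x$ in place of $R$. For $x,x',y$ in compact sets there is a modulus $m$ such that $|f(t,x,y,z)-f(t,x',y,z)|\le m(|x-x'|(1+|z|))$.
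\end{enumerate}
We say that \emph{$X$ is a martingale} if $X^{t,x}$ is a martingale on $[t,T]$ for all $(t,x)\in(0,T)\times E$. The BSDE \emph{started from $(t,x)$} is the equation on $[t,T]$ with data $g(X^{t,x}_T)$ and $f(s,X^{t,x}_s,y,z)$, in the filtration of $B-B_t$.

We consider only functions $u$ on $(0,T]\times E$ with $|u|\le C(1+\underline x)$. As in \cite{Xing}, $u$ is a \emph{viscosity subsolution} if its upper semicontinuous envelope $u^*$ is a subsolution in $(0,T)\times E$ in the sense of \cite{CIL} and $u^*(T,\cdot)\le g$. \emph{Supersolutions} are defined through the lower envelope $u_*$, and a \emph{solution} is both. For $\alpha\in\R$, let $\overline u_\alpha(t,x)$ and $\underline u_\alpha(t,x)$ be the initial values of $\oY^{\alpha\Gamma}$ and $\uY^{\alpha\Gamma}$ for the BSDE started from $(t,x)$.

\begin{thm}\label{thm:pde}
Assume (A5) and (A6).
\begin{enumerate}
\item[(i)] All $\overline u_\alpha$ and $\underline u_\alpha$ are viscosity solutions of \eqref{pde}. If $X$ is not a martingale, the functions $\overline u_\alpha$ are pairwise distinct.
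\item[(ii)] The following are equivalent:
 \begin{enumerate}
 \item[(a)] $u^*\le v_*$ for every viscosity subsolution $u$ and supersolution $v$;
 \item[(b)] \eqref{pde} has exactly one viscosity solution;
 \item[(c)] for each $(t,x)\in(0,T)\times E$, the BSDE started from $(t,x)$ has exactly one solution in $\G$.
 \end{enumerate}
\item[(iii)] Under \eqref{A4} and \eqref{W}, these statements hold if and only if $X$ is a martingale. If \eqref{W} fails, they fail for the martingale diffusion and the data of Theorem \ref{thm:test}(ii).
\end{enumerate}
\end{thm}

\section{Construction of solutions with a prescribed defect}\label{sec:construct}

We shall solve the equation up to stopping times $\tau_n$ before which $R$ is bounded. The values prescribed on $\{\tau_n<T\}$ then select the defect of the limit. Throughout, $C$ denotes a constant that may change from line to line.

For a bounded progressively measurable $\beta$, let $\Q^\beta$ be the measure with density $D^\beta=\exp(\int_0^T\beta\,dB-\frac12\int_0^T|\beta|^2dt)$. Suppose that $dY=-F\,dt+Z\,dB$, $dY'=-F'dt+Z'dB$, and
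\begin{equation}\label{lin}
 F-F'\le\mu(Y-Y')+\kappa|Z-Z'|+G\quad\text{on }\{Y>Y'\},
\end{equation}
where $\kappa\ge0$ is bounded and $G\ge0$. Set $\beta=\kappa(Z-Z')/|Z-Z'|$, with $0/0=0$. By Tanaka's formula,
\begin{equation}\label{submart}
 e^{\mu t}(Y_t-Y'_t)^++\int_0^te^{\mu s}G_s\,ds\quad\text{is a local $\Q^\beta$-submartingale.}
\end{equation}
The same holds for a bounded process $\mu$, with $\exp\int_0^t\mu_s\,ds$ in place of $e^{\mu t}$. In particular, bounded subsolutions and supersolutions obey the comparison principle on any stochastic interval.

Let $\tau\le T$ be a stopping time with $R$ bounded on $[0,\tau]$, and let $\eta$ be bounded and $\F_\tau$-measurable. Under \eqref{A2} and \eqref{A3}, the equation on $[0,\tau]$ with terminal value $\eta$ has a unique bounded solution, which we denote by $\cE^f_{t,\tau}[\eta]$. Its integrand is square integrable. If $\eta_n\to\eta$ boundedly, then the solutions converge uniformly in $L^2$ and the integrands converge in $L^2(dt\otimes d\prob)$. See \cite[Section 2]{Pardoux}.

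A \emph{localizing sequence} is a nondecreasing sequence of such times $\tau_n$ with $\prob(\tau_n=T)\to1$. Unless stated otherwise, $\tau_n=\inf\{t:R_t\ge n\}\wedge T$.

\begin{lem}\label{lem:lyap}
Let $b$ be a rate, let $|\beta|\le b(R)$ and $\epsilon>0$, and put $\psi(r)=1+\int_1^re^{-\epsilon I_b(s)}ds$.
\begin{enumerate}
\item[(i)] We have $re^{-\epsilon I_b(r)}\le\psi(r)\le r$, and $e^{-t/(2\epsilon)}\psi(R_t)$ is a $\Q^\beta$-supermartingale.
\item[(ii)] If $I_b(\infty)<\infty$, then $\E^{\Q^\beta}[R_\tau\,|\,\F_t]\le e^{T/2+I_b(\infty)}R_t$ for stopping times $t\le\tau\le T$.
\item[(iii)] For each $M\ge1$ there is a process $V$ with $MR\le V\le CMR$ such that $V$ is a supersolution and $-V$ a subsolution, for every generator satisfying \eqref{A3}. Here $C$ depends only on $L,b_0,T$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\psi'$ is nonincreasing and $\psi'(1)=1$, we have $r\psi'(r)\le\psi(r)\le r$. Moreover $\psi''=-\epsilon b^2\psi'/r$, so for every $q\ge0$
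\begin{equation}\label{psi}
 b\psi'q+\tfrac12\psi''q^2=\psi'\Big(bq-\frac{\epsilon(bq)^2}{2r}\Big)\le\frac{r\psi'}{2\epsilon}\le\frac{\psi}{2\epsilon}.
\end{equation}
Write $dR=\Sigma\,dB$. It\^o's formula and \eqref{psi} with $q=|\Sigma|$ give (i). Taking $\epsilon=1$ gives (ii). For (iii) take $b=b_0$, $\epsilon=1$, and
\[
 V_t=Me^{I_{b_0}(\infty)}e^{(2L+1/2)(T-t)}\psi(R_t).
\]
By \eqref{psi}, $dV=-F\,dt+Z\,dB$ with $F\ge2LV+b_0(R)|Z|\ge L(R+V)+b_0(R)|Z|$.
\end{proof}

\begin{lem}\label{lem:limit}
Let $(\tau_n)$ be a localizing sequence and $M\ge1$. Let $\eta_n$ be $\F_{\tau_n}$-measurable, with $|\eta_n|\le MR_{\tau_n}$ and $\eta_n=\xi$ on $\{\tau_n=T\}$. Then $Y^n=\cE^f_{\cdot,\tau_n}[\eta_n]$ satisfies $|Y^n|\le CMR$ on $[0,\tau_n]$. If $Y^{n+1}_{\tau_n}\le\eta_n$ for all $n$, or if the reverse inequality holds for all $n$, then $Y^n$ converges monotonically to a solution of \eqref{bsde} in $\G$.
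\end{lem}

\begin{proof}
The bound follows by comparison with $\pm V$. By comparison again, $(Y^n)_{n\ge k}$ is monotone on $[0,\tau_k]$. Hence $Y^n_{\tau_k}$ converges boundedly, and $(Y^n,Z^n)$ converges on $[0,\tau_k]$ to a solution on that interval. These limits are consistent in $k$, and equal $\xi$ at time $T$ on $\{\tau_k=T\}$. Almost surely $\tau_k=T$ for large $k$, so they define a solution on $[0,T]$.
\end{proof}

\begin{lem}\label{lem:energy}
Let $R$ be bounded on $[0,\tau]$, and let $(Y,Z)$ solve the equation on $[0,\tau]$ with $|Y|\le MR$, where $M\ge1$. Then for every stopping time $\theta\le\tau$,
\[
 \E\int_\theta^\tau|f(t,Y_t,Z_t)|\,dt\le C\Big(R_0\,\E\int_\theta^TR_t\,dt\Big)^{1/2},
\]
where $C$ depends only on $M,L,b_0$ and an upper bound for $T$.
\end{lem}

\begin{proof}
Let $w(r)=b_0(r)^2/r$, $A=\E\int_0^\tau w(R_t)|Z_t|^2dt<\infty$, and $J=\E\int_\theta^TR_t\,dt\le TR_0$. By \eqref{A3} and the Cauchy--Schwarz inequality,
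\begin{equation}\label{cs}
 \E\int_\theta^\tau|f|\,dt\le L(1+M)J+(AJ)^{1/2}.
\end{equation}
It therefore suffices to show $A\le CR_0$. Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(y)=w(\max\{1,|y|/M\})$. Then $\Phi\ge0$ and $|\Phi'|\le c:=M(b_0(1)^2+I_{b_0}(\infty))$. Since $w$ is nonincreasing, $\Phi''(Y)\ge w(R)$. It\^o's formula for $\Phi(Y)$ and \eqref{cs} with $\theta=0$ give
\[
 \tfrac12A\le c\,\E|Y_\tau|+c\,\E\int_0^\tau|f|\,dt\le cMR_0+cL(1+M)TR_0+c(ATR_0)^{1/2}.
\]
Hence $A\le CR_0$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $Y,Y'\in\G$ satisfy \eqref{lin} with $G\le CR$ and $\kappa=b(R)$, for a rate $b$ with $I_b(\infty)<\infty$. Suppose that $\Delta=(Y-Y')^+$ is of class D and $\Delta_T=0$. Then, for some $\beta$ with $|\beta|\le b(R)$,
\[
 \Delta_t\le e^{\mu T}\,\E^{\Q^\beta}\Big[\int_t^TG_s\,ds\,\Big|\,\F_t\Big].
\]
\end{lem}

\begin{proof}
Apply \eqref{submart} on $[t\wedge\tau_n,\tau_n]$, where the process is bounded. It remains to show that $\E^{\Q^\beta}\Delta_{\tau_n}\to0$. Since $(D^\beta)^2\le e^{b(1)^2T}D^{2\beta}$, the Cauchy--Schwarz inequality gives
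\[
 \big(\E^{\Q^\beta}\Delta_{\tau_n}\big)^2\le e^{b(1)^2T}\;\E\Delta_{\tau_n}\;\E^{\Q^{2\beta}}\Delta_{\tau_n}.
\]
The last factor is bounded, by Lemma \ref{lem:lyap}(ii) for the rate $2b$. The middle factor tends to $0$, because $\Delta$ is of class D and $\Delta_{\tau_n}=0$ on $\{\tau_n=T\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]~

\step{Step 1: The defect.} Let $Y\in\G$ be a solution. Lemma \ref{lem:energy} with $\theta=0$ and $\tau=\tau_n$ shows that $\E\int_0^T|f|\,dt<\infty$. Thus $N=\df(Y)$ is a continuous local martingale with $N_T=0$, and $Y-N$ is of class D. A class D local martingale with terminal value $0$ vanishes, so $Y$ is of class D if and only if $N=0$.

The stopped process $N_{\cdot\wedge\tau_n}$ is of class D, so $N_{t\wedge\tau_n}=\E[N_{\tau_n}\ind_{\{\tau_n<T\}}\,|\,\F_t]$. Also $\E[|Y_{\tau_n}-N_{\tau_n}|\,\ind_{\{\tau_n<T\}}]\to0$. Therefore
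\begin{equation}\label{deflim}
 \df(Y)_t=\lim_{n\to\infty}\E\big[Y_{\tau_n}\ind_{\{\tau_n<T\}}\,\big|\,\F_t\big]\quad\text{in probability}.
\end{equation}
The right side does not involve $f$ and is monotone in $Y$. For $Y=R$ and $f=0$ it equals $\Gamma_t$. Hence $|N|\le C\Gamma$, and (i) follows. We also record that if $\df(Y)\le\df(Y')$, then $(Y-Y')^+\le|Y-\df(Y)|+|Y'-\df(Y')|$ is of class D.

\step{Step 2: Barriers.} Fix $N\in\N$. The local martingale $S=N+\E[\xi\,|\,\F_\cdot]$ belongs to $\G$. It solves the equation with zero generator and has defect $N$. Put
\[
 F(t,y,z)=L(R_t+|y|)+b_0(R_t)|z|,\qquad U^n=\cE^F_{\cdot,\tau_n}[S_{\tau_n}].
\]
Both $F$ and $-F$ satisfy \eqref{A2} and \eqref{A3}. Since $F\ge0$, we have $U^n\ge S$ on $[0,\tau_n]$. By Lemma \ref{lem:limit}, $U^n$ increases to a solution $U^+\in\G$ with generator $F$ and terminal value $\xi$. For $n\ge k$, Lemma \ref{lem:energy} gives
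\[
 \E\big[U^n_{\tau_k}-S_{\tau_k}\big]=\E\int_{\tau_k}^{\tau_n}F\,dt\le C\Big(\E\int_{\tau_k}^TR_t\,dt\Big)^{1/2}.
\]
Letting $n\to\infty$ and then $k\to\infty$, we get $\E|U^+_{\tau_k}-S_{\tau_k}|\to0$. By \eqref{deflim}, $\df(U^+)=N$. In the same way, the generator $-F$ yields a solution $U^-\le S$ in $\G$ with defect $N$.

\step{Step 3: Extremal solutions.} For the generator $f$, $U^+$ is a supersolution and $U^-$ is a subsolution. Hence $Y^n=\cE^f_{\cdot,\tau_n}[U^+_{\tau_n}]$ lies between $U^-$ and $U^+$. By Lemma \ref{lem:limit} it decreases to a solution $\oY^N$, whose defect is $N$ by \eqref{deflim}.

Now let $Y\in\G$ be a solution with $\df(Y)\le N$. Since $f\le F$, the pair $(Y,U^+)$ satisfies \eqref{lin} with $\mu=L$, $\kappa=b_0(R)$ and $G=0$. Lemma \ref{lem:comp} gives $Y\le U^+$. Therefore $Y\le Y^n$ on $[0,\tau_n]$, and $Y\le\oY^N$. The solution $\uY^N$ is obtained from $U^-$ symmetrically. This proves (ii).

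\step{Step 4: The size of $\N$.} If $X$ is a martingale, every element of $\G$ is of class D, so $\N=\{0\}$. Otherwise choose $s\in(0,T)$ with $\prob(\Gamma_s>0)>0$. For an $\F_s$-measurable $\zeta\in[0,1]$, let $N_t=\E[\zeta\Gamma_s\,|\,\F_t]$ for $t\le s$, and $N_t=\zeta\Gamma_t$ for $t\ge s$. Then $N\in\N$ and $0\le N\le\Gamma$. Since $\F_s$ is atomless, this family is infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:xing}]
Concavity and monotonicity give $H(t,r)\le C(1+r)$, so $\C\subset\G$. The generator $f(t,X_t,y^+,z)$ lies between $0$ and $H(t,\underline X_t)+\mu y^+$. It therefore satisfies \eqref{A2} and \eqref{A3} with $b_0=0$. A solution $Y\in\G$ with defect $N\ge0$ satisfies $Y\ge N+\E[\xi\,|\,\F_\cdot]\ge0$, so it solves the original equation. If $N\le K\Gamma$, then
\[
 Y_t\le P_t+\mu\,\E\Big[\int_t^TY_s\,ds\,\Big|\,\F_t\Big],\qquad P_t:=KR_t+\E\Big[\int_t^TH(s,\underline X_s)\,ds\,\Big|\,\F_t\Big].
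\]
Since $P$ is a supermartingale, Gronwall's inequality for $s\mapsto\E[Y_s\,|\,\F_t]$ gives $Y_t\le e^{\mu T}P_t$. Finally, solutions in $\C$ have nonnegative defect by \eqref{deflim}, so they dominate $\uY^0$.
\end{proof}

\section{The integral tests}\label{sec:test}

Suppose $I_b(\infty)=\infty$. Then $b>0$, and we define $r_k$ by $I_b(r_k)=4^k$ and put $\ell_k=\ell(r_k)$. The integral in \eqref{W} over $[r_k,r_{k+1}]$ lies between constant multiples of $\ell_k^24^{-k}$ and $\ell_{k+1}^24^{-k}$. So in this case
\begin{equation}\label{series}
 \eqref{W}\iff\sum_k\ell_k^2\,4^{-k}=\infty .
\end{equation}

The series has a simple meaning. If $R$ passes from $r_k$ to $r_{k+1}$ in time $\delta_k$, the $z$-dependence can amplify the difference of two solutions by a factor of at most $\exp(C\sqrt{4^k\delta_k})$. The oscillation bound damps it by $e^{-\ell_k}$. A nonzero difference thus needs times $\delta_k$ of order $\ell_k^24^{-k}$, and these must fit into $[0,T]$.

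\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{thm:test}(i)]
Let $\Delta=(Y-Y')^+$. It is of class D by Step 1 of the proof of Theorem \ref{thm:structure}, and $\Delta_T=0$. Put $\bar b=b_0+b$. By \eqref{A2} and \eqref{A4}, \eqref{lin} holds with $\kappa=\bar b(R)$ and $G=0$. If $I_b(\infty)<\infty$, Lemma \ref{lem:comp} gives $\Delta=0$. Assume from now on that $I_b(\infty)=\infty$ and that the series in \eqref{series} diverges. In particular $\ell_k\uparrow\infty$.

\step{Step 1: A pointwise bound.} Concavity gives $h(Cr)\le Ch(r)$ for $C\ge1$. So \eqref{lin} also holds with $\kappa=b_0(R)$ and $G=Ch(R)$. Lemma \ref{lem:comp}, Jensen's inequality and Lemma \ref{lem:lyap}(ii) give $\Delta\le Ch(R)$. Hence a small positive multiple $W$ of $e^{\mu t}\Delta_t$ satisfies
\[
 0\le W\le Re^{-\ell(R)},\qquad W_T=0 .
\]
By \eqref{submart}, $W$ is a local submartingale under some $\Q=\Q^\beta$ with $|\beta|\le\bar b(R)$.

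\step{Step 2: Passing down one level.} Fix $t<T$. Take $k$ so large that $\ell_k>0$ and $I_{\bar b}(r_j)\le4^{j+1}$ for all $j\ge k$. We work on the event $\{R_t\le r_k\}$. Put
\[
 \theta_{k-1}=t,\qquad\theta_j=\inf\{s\ge t:R_s\ge r_j\}\wedge T\quad(j\ge k),\qquad w_j=\log\frac{W_{\theta_j}}{R_{\theta_j}}\in[-\infty,\infty).
\]
For $j\ge k$, either $R_{\theta_j}=r_j$ or $W_{\theta_j}=0$. Hence
\begin{equation}\label{obstacle}
 w_j\le-\ell_j .
\end{equation}
We claim that for constants $\Lambda>0$ and $m\in\R$, and for $j\ge k$,
\begin{equation}\label{propagate}
 \Lambda w_j\le T-\theta_j-m\ \text{ a.s.}\quad\Longrightarrow\quad\Lambda w_{j-1}\le T-\theta_{j-1}-m+2\cdot4^j\Lambda^2\ \text{ a.s.}
\end{equation}
To see this, use Lemma \ref{lem:lyap}(i) with the rate $\bar b$ and $\epsilon=\Lambda/2$. Since $R_{\theta_j}\le r_j$, we have $R_{\theta_j}\le e^{2\cdot4^j\Lambda}\psi(R_{\theta_j})$. The process $W$ is bounded on $[t,\theta_j]$, so
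\begin{align*}
 W_{\theta_{j-1}}\le\E^\Q[W_{\theta_j}\,|\,\F_{\theta_{j-1}}]
 &\le e^{(T-m)/\Lambda+2\cdot4^j\Lambda}\,\E^\Q\big[e^{-\theta_j/\Lambda}\psi(R_{\theta_j})\,\big|\,\F_{\theta_{j-1}}\big]\\
 &\le e^{(T-\theta_{j-1}-m)/\Lambda+2\cdot4^j\Lambda}\,R_{\theta_{j-1}}.
\end{align*}

\step{Step 3: Combining the levels.} Choose $n\ge k$ such that $s:=\sum_{j=k}^n\ell_j^24^{-j}\ge64T$. Put $\lambda_j=\ell_j4^{-j}/16$ and $\Lambda_j=\sum_{i=j}^n\lambda_i$. For $k\le j\le n$ we have
\[
 \Lambda_jw_j\le T-\theta_j-\sum_{i=j}^n\lambda_i\ell_i+2\sum_{i=j+1}^n4^i\Lambda_i^2 .
\]
For $j=n$ this follows from \eqref{obstacle}. To pass from $j$ to $j-1$, apply \eqref{propagate} and add $\lambda_{j-1}$ times \eqref{obstacle} at level $j-1$. One more application of \eqref{propagate} gives
\[
 \Lambda_k\log\frac{W_t}{R_t}\le T-\frac{s}{16}+2\sum_{i=k}^n4^i\Lambda_i^2 .
\]
Since $2^i\Lambda_i=\sum_{j\ge i}2^{i-j}\,2^j\lambda_j$, Young's convolution inequality yields $\sum_i4^i\Lambda_i^2\le4\sum_j4^j\lambda_j^2=s/64$. The right side is therefore at most $T-s/32\le-s/64$. Also $\Lambda_k\le s/(16\ell_k)$. Thus
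\[
 W_t\le R_te^{-\ell_k/4}\quad\text{on }\{R_t\le r_k\}.
\]
Letting $k\to\infty$ gives $\Delta_t=0$. The remaining assertions follow from Theorem \ref{thm:structure}.
\end{proof}

\subsection{Necessity}
The diffusion will alternate between two kinds of regions. Slow regions make it a martingale, but are costly to cross quickly. Fast regions amplify the solution by more than this cost.

\begin{proof}[Proof of Theorem \ref{thm:test}(ii)]
Here $d=1$, $R=1+X$, $I_b(\infty)=\infty$, and $\sum\ell_k^24^{-k}<\infty$.

\step{Step 1: The diffusion.} Put
\[
 G_k=\ell_{k+2}+2^{3k/4},\quad\lambda_k=\frac{4^k}{G_k},\quad\delta_k=\frac{14G_k}{\lambda_k},\quad\delta_k'=2^{-k/2},\quad A_k=\frac{h(1)e^{-\ell_{k+1}}}{\lambda_k}.
\]
Since $\sum G_k^24^{-k}<\infty$, the numbers $t_k=\sum_{j\ge k}(\delta_j+\delta_j')$ decrease to $0$, and $2^k\le\lambda_k\le4^k$ for large $k$. Also $\log(r_{k+1}/r_k)\ge3\cdot4^k/b(1)^2$. From now on $k\ge k_0$, where $k_0$ is large and depends only on $b$ and $h$.

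Choose a locally Lipschitz $a:(1,\infty)\to(0,\infty)$ with $a(r)=r-1$ for $r\le2$, with $a(r)\ge r$ for $r\ge r_{k_0}/6$, and with
\[
 a(r)=r\ \text{ on }[r_k/2,\,2r_k],\qquad a(r)=\frac{\lambda_kr}{b(r)}\ \text{ on }[3r_k,\,r_{k+1}/3].
\]
Let $\sigma(x)=a(1+x)$, so that $dR=a(R)\,dB$. Near $0$ the process $X$ is a geometric Brownian motion, so it stays positive. By \cite{DS}, such a diffusion is a martingale if and only if $\int_1^\infty x\,\sigma(x)^{-2}dx=\infty$. Each interval $[r_k/2,2r_k]$ contributes at least $1$ to this integral. Hence $X$ is a martingale.

\step{Step 2: Crossing a slow region.} We claim that, started from $r_k/3$, the process $R$ reaches $6r_k$ within time $\delta'_k$ with probability at least
\[
 \pi_k=\exp(-C_12^{k/2}),
\]
where $C_1$ is an absolute constant. Until $R$ leaves $[r_k/6,6r_k]$, the increment of $\log R$ is $\widetilde B_u-u/2$ for a Brownian motion $\widetilde B$. It is evaluated along the clock $u=\int(a(R)/R)^2dt$, which runs at speed at least $1$. Write $\delta=\delta_k'$ and $m=\frac12+4/\delta$. On the event $\{\sup_{u\le\delta}|\widetilde B_u-mu|<\frac12\}$, the process $\widetilde B_u-u/2$ stays above $-\log2$ on $[0,\delta]$ and exceeds $\log18$ at $u=\delta$. By the Cameron--Martin formula and symmetry, this event has probability at least $e^{-m^2\delta/2}\,\prob(\sup_{u\le1}|\widetilde B_u|<\frac12)$. This proves the claim.

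Since $A_{k+1}/A_k\ge e^{-\ell_{k+2}}4^{-k-1}$, the definition of $G_k$ gives, for large $k$,
\begin{equation}\label{close}
 \pi_{k+1}A_{k+1}\ge2A_ke^{-4G_k}.
\end{equation}

\step{Step 3: A subsolution in a fast region.} Fix $k$ and drop it from $\lambda,G,\delta,A$. Let $p=3r_k$, $q=r_{k+1}/3$ and $J(r)=I_b(r)-I_b(p)$. For large $k$ we have $2\cdot4^k\le J(q)\le3\cdot4^k$, that is, $4G\le2J(q)/\lambda\le6G$. On $[p,q]$ define
\[
 \phi_i(r)=\int_p^re^{-2iJ(y)/\lambda}dy\quad(i=1,2),\qquad
 \mathcal A=\tfrac12a^2\partial_{rr}+ba\,\partial_r=\frac{\lambda^2r^2}{2b^2}\partial_{rr}+\lambda r\partial_r .
\]
Direct computation gives $\mathcal A\phi_i=(1-i)\lambda r\phi_i'$. For $\lambda\ge8b(1)^2$ we have $(r\phi_i')'=(1-2ib^2/\lambda)\phi_i'\ge\phi_i'/2$, so that $\phi_i\le2r\phi_i'$. Therefore
\[
 \mathcal A\phi_1=0,\qquad\mathcal A\phi_2\le-\tfrac\lambda2\phi_2,\qquad\phi_2\le\phi_1\le e^{6G}\phi_2 .
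\]
For $(s,r)\in[0,\delta]\times[p,q]$ set
\[
 v(s,r)=A\big(\phi_1(r)-e^{6G+\lambda(s-\delta)/2}\phi_2(r)\big).
\]
Then $(\partial_s+\mathcal A)v\ge0$. Moreover $ba\,\partial_rv\le\lambda Ar\le h(r)$, because $\ell(r)\le\ell_{k+1}$. It follows that $\min\{b\,|a\,\partial_rv|,h\}\ge ba\,\partial_rv$, and hence
\begin{equation}\label{vsub}
 \partial_sv+\tfrac12a^2\partial_{rr}v+\min\{b\,|a\,\partial_rv|,\ h\}\ge0 .
\end{equation}
On the boundary,
\begin{equation}\label{vbdry}
 v(\delta,\cdot)\le0,\qquad v(\cdot,p)=0,\qquad v(\cdot,q)\le2Aq\phi_1'(q)\le2Ae^{-4G}q .
\end{equation}
Finally, $\lambda\delta/2=7G$ and $\phi_1(2p)\ge p\,2^{-2b(1)^2/\lambda}\ge p/2$. Thus
\begin{equation}\label{vstart}
 v(0,6r_k)\ge A(1-e^{-G})\phi_1(2p)\ge Ap/4\ge Ar_k/3 .
\end{equation}

\step{Step 4: A nonzero solution.} Take $k_1\ge k_0$ with $r_{k_1}/3>R_0$. For $k\ge k_1$, let $\theta_k$ and $\theta_k'$ be the first times at which $R$ hits $r_k/3$ and $6r_k$. Let $\tau_n=\theta_n\wedge T$. The process $\overline V_t=h(1)(T-t)R_t$ is a supersolution, because $f\le h(1)R$. Hence
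\[
 Y^n=\cE^f_{\cdot,\tau_n}\big[\overline V_{\tau_n}\big]
\]
lies between $0$ and $\overline V$. By Lemma \ref{lem:limit} it decreases to a solution $Y$ with $Y_T=0$. This solution is of class D, since $R$ is a martingale. Since $f\ge0$, all these processes are supermartingales.

We prove by downward induction on $k\in\{k_1,\dots,n\}$ that
\begin{equation}\label{induct}
 Y^n_{\theta_k}\ge\pi_kA_k\,r_k/3\quad\text{on }\{\theta_k\le T-t_k\}.
\end{equation}
For $k=n$ this holds because $h(1)t_n\ge h(1)2^{-n/2}\ge A_n$. Assume it for $k+1$. On the event $\{\theta'_k\le T-t_{k+1}-\delta_k\}$, compare $Y^n_s$ with $v(s-\theta'_k,R_s)$. We do so from time $\theta_k'$ until $R$ leaves $(p,q)$ or a time $\delta_k$ has elapsed. The second process is a subsolution by \eqref{vsub}. If the interval ends at $q$, it ends at $\theta_{k+1}\le T-t_{k+1}$, and there $Y^n\ge v$ by the induction hypothesis, \eqref{close} and \eqref{vbdry}. In the other cases $Y^n\ge0\ge v$ at the end. By comparison and \eqref{vstart},
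\[
 Y^n_{\theta_k'}\ge A_kr_k/3\quad\text{on }\{\theta'_k\le T-t_{k+1}-\delta_k\}.
\]
On $\{\theta_k\le T-t_k\}$, Step 2 and the strong Markov property show that the last event has probability at least $\pi_k$ given $\F_{\theta_k}$. The supermartingale property of $Y^n\ge0$ now gives \eqref{induct}.

Letting $n\to\infty$, we obtain \eqref{induct} for $Y$ and all $k\ge k_1$. Given $t<T$, take $k$ with $t_k<T-t$. Since $a$ is positive and continuous, $\prob(t<\theta_k\le T-t_k)>0$. Hence $\E Y_t>0$.

The construction applies to every horizon $s\in(0,T]$. Extended by zero to $[s,T]$, the resulting solution solves \eqref{bsde} on $[0,T]$, and its expectation is positive exactly on $[0,s)$. These solutions are therefore distinct.
\end{proof}

\subsection{Integrable terminal values}

\begin{proof}[Proof of Corollary \ref{cor:L1}]
(i) Let $\nu>0$ be a Lipschitz constant of $\rho$, and put $b_0(r)=\rho(\sqrt r)/\sqrt r$. This is a rate, and $I_{b_0}(\infty)=2\int_1^\infty\rho(u)^2u^{-3}du<\infty$. Distinguishing $u\ge\sqrt r$ from $u<\sqrt r$, we get
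\[
 \rho(u)\le b_0(r)u+\min\{\nu u,\ \nu\sqrt r\}.
\]
So for any $X$, \eqref{A3} and \eqref{A4} hold with $b=\nu$ and $h(r)=\nu\sqrt r$. This pair satisfies \eqref{W}. Existence follows from Theorem \ref{thm:structure} with $\underline X=\E[|\xi|\,|\,\F_\cdot]$. A class D process is dominated by a uniformly integrable martingale \cite[Appendix 1]{DM}. So any two class D solutions lie in $\G$ for a suitable martingale $X$, and they coincide by Theorem \ref{thm:test}(i).

(ii) Now $\rho$ is unbounded, so it has a convex, locally Lipschitz inverse. Integration by parts gives
\begin{equation}\label{inv}
 \int^\infty\frac{y\,dy}{\rho^{-1}(y)^2}=\int^\infty\frac{\rho(r)\rho'(r)}{r^2}\,dr=\infty .
\end{equation}
Let $\lambda$ be an $\F_{T/2}$-measurable positive integer with $\E e^{\lambda T/2}=\infty$. On $[T/2,T]$ solve
\[
 dY=-\lambda Y\,dt+\rho^{-1}(\lambda Y)\,dB^1,\qquad Y_{T/2}=e^{\lambda T/2}.
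\]
Given $\F_{T/2}$, the process $e^{\lambda t}Y_t$ is a nonnegative local martingale. So $Y$ does not explode, and $\xi=Y_T$ satisfies $\E\xi\le1$. The integrand $Z$ of $Y$ satisfies $\rho(|Z|)=\lambda Y$, so $Y$ solves the equation on $[T/2,T]$.

Suppose that $Y'\ge0$ is a supersolution with terminal value $\xi$. By concavity, $\rho(|Z|)-\rho(|Z'|)\le\kappa|Z-Z'|$ with $\kappa=\rho(|Z|)/|Z|\le\nu$. By \eqref{submart}, $(Y-Y')^+$ is a local $\Q^\beta$-submartingale on $[T/2,T]$, where $|\beta||Z|\le\lambda Y$. In particular, $Y$ has nonpositive drift under $\Q^\beta$.

Work on the event $\{\lambda=j\}$. Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(y)=(y-1)^+/\rho^{-1}(jy)^2$. It is superlinear by \eqref{inv}. Under $\Q^\beta$ the drift of $\Psi(Y)$ is at most $Y/2$, so $\Psi(Y_\tau)$ has bounded expectation over stopping times $\tau\in[T/2,T]$. Hence $Y$, and with it $(Y-Y')^+$, is of class D under $\Q^\beta$ on this event. It follows that $Y'_{T/2}\ge Y_{T/2}=e^{\lambda T/2}$. Since $Y'$ is a supermartingale, $Y'_0\ge\E e^{\lambda T/2}=\infty$, which is impossible.

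Finally, a class D solution would be a supermartingale with terminal value $\xi\ge0$, hence nonnegative.
\end{proof}

\section{Viscosity solutions to \eqref{pde}}\label{sec:pde}

Write $\cL=\frac12Tr(\sigma\sigma'\nabla^2)$. We first show that viscosity subsolutions are dominated by BSDE solutions on bounded domains. Penalization lets us avoid any regularity of the boundary.

\subsection{Subsolutions on bounded domains}
We use two standard facts. They concern an equation on $\R^d$ with $\sigma$ bounded and Lipschitz, and with $f$ continuous, satisfying \eqref{A2}, and of linear growth.
\begin{enumerate}
\item[(F1)] For bounded continuous terminal data, the initial value of the BSDE started from $(t,x)$ is a continuous viscosity solution \cite[Section 3]{Pardoux}.
\item[(F2)] Suppose that $f$ also has the modulus in (A6). On a bounded cylinder, let a bounded upper semicontinuous subsolution lie below a continuous supersolution on the lateral and terminal boundary. Then it lies below it inside as well. This is \cite[Theorem 8.2 and its proof]{CIL}, after an exponential change of the unknown.
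\end{enumerate}

\begin{lem}\label{lem:subopt}
Let $u$ be an upper semicontinuous viscosity subsolution of \eqref{pde}. Let $O$ be an open set with compact closure in $E$, let $(t,x)\in(0,T)\times O$, and put $\tau=\inf\{s\ge t:X^{t,x}_s\notin\overline O\}\wedge T$. Then
\[
 u(t,x)\le\cE^f_{t,\tau}\big[u(\tau,X^{t,x}_\tau)\big].
\]
The reverse inequality holds for lower semicontinuous supersolutions.
\end{lem}

\begin{proof}
Choose a closed box $P\subset E$ whose interior contains $\overline O$, and choose $t_0\in(0,t)$. Compose $\sigma$ and $f$ with the projection of $x$ onto $P$. This puts us in the setting of (F1) and (F2), and changes nothing inside $P$. Let $\varphi$ be smooth and bounded, with bounded derivatives, and with $\varphi\ge u$ on $[t_0,T]\times P$. Let $k(x)=\min\{1,\operatorname{dist}(x,\overline O)\}$. For $\lambda>0$, let $Y^\lambda$ solve the BSDE with terminal value $\varphi(T,X_T)$ and generator
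\[
 f_\lambda(s,x,y,z)=f(s,x,y,z)+\lambda k(x)\big(\varphi(s,x)-y\big).
\]
Let $v^\lambda$ be the corresponding continuous viscosity solution.

Consider any starting point. By It\^o's formula, $W^\lambda_s=Y^\lambda_s-\varphi(s,X_s)$ solves a BSDE with terminal value $0$. Its generator is $(\mu-\lambda k(X_s))$-monotone in $y$, $\nu$-Lipschitz in $z$, and bounded at $(y,z)=(0,0)$ uniformly in $\lambda$. Applying \eqref{submart} to $\pm W^\lambda$, and then the Cauchy--Schwarz inequality, we find
\begin{equation}\label{pen}
 |W^\lambda_s|^2\le C\,\E\Big[\int_s^T\exp\Big(-2\lambda\int_s^{s'}k(X_r)\,dr\Big)ds'\,\Big|\,\F_s\Big],
\end{equation}
with $C$ independent of $\lambda$.

At the starting time, the right side of \eqref{pen} is continuous in the starting point. It decreases to $0$ as $\lambda\to\infty$ if $k>0$ at that point. By Dini's theorem,
\[
 \epsilon_\lambda:=\sup_{[t_0,T]\times\partial P}|v^\lambda-\varphi|\to0 .
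\]
Since $u\le\varphi$, the function $u$ is a subsolution for $f_\lambda$ in $(t_0,T)\times\operatorname{int}P$. The function $v^\lambda+\epsilon_\lambda e^{\mu(T-s)}$ is a supersolution. So (F2) gives $u(t,x)\le v^\lambda(t,x)+\epsilon_\lambda e^{\mu T}$.

Now start from $(t,x)$. Since $k(X)=0$ on $[t,\tau]$,
\[
 v^\lambda(t,x)=\cE^f_{t,\tau}\big[\varphi(\tau,X_\tau)+W^\lambda_\tau\big].
\]
On $\{\tau<T\}$ we have $\int_\tau^{s'}k(X_r)\,dr>0$ for all $s'>\tau$. Hence $W^\lambda_\tau\to0$ boundedly, by \eqref{pen}. Therefore $u(t,x)\le\cE^f_{t,\tau}[\varphi(\tau,X_\tau)]$. It remains to let $\varphi$ decrease to $u$ on $[t_0,T]\times P$ along a sequence. Supersolutions are treated symmetrically.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
In Steps 1--3, write $u=\overline u_\alpha$, and let $Y^{t,x}$ be the solution $\oY^{\alpha\Gamma}$ started from $(t,x)$. The arguments for $\underline u_\alpha$ are the same. By Lemma \ref{lem:limit} and the construction in Section \ref{sec:construct}, $|Y^{t,x}|\le CR$ with $C$ independent of $(t,x)$.

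\step{Step 1: The flow property.} Fix $s\in(t,T)$, condition on the Brownian path on $[t,s]$, and put $x'=X^{t,x}_s$. For almost every such path, $X^{t,x}$ continues as $X^{s,x'}$. Likewise $S=\alpha\Gamma+\E[g(X_T)\,|\,\F_\cdot]$ continues as the process $S$ built from $(s,x')$. If $\tau_n>s$, then $\tau_n$ becomes the corresponding time for $(s,x')$, and a bounded solution on $[s,\tau_n]$ becomes a bounded solution of the corresponding equation. Such solutions are unique. So the same identification holds successively for the processes $U^n$, $U^+$, $Y^n$ and $\oY^{\alpha\Gamma}$ of Section \ref{sec:construct}. Thus
\begin{equation}\label{flow}
 Y^{t,x}_s=u(s,X^{t,x}_s)\quad\text{a.s., for each }s .
\end{equation}
By continuity of the paths, almost surely $u_*(s,X^{t,x}_s)\le Y^{t,x}_s\le u^*(s,X^{t,x}_s)$ for all $s\in[t,T]$.

If some $X^{t,x}$ is a strict local martingale, the processes $Y^{t,x}$ have distinct defects for distinct $\alpha$. By \eqref{flow}, the functions $\overline u_\alpha$ are then distinct.

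\step{Step 2: The equation.} Suppose that a smooth $\phi$ touches $u^*$ from above at an interior point $(t_0,x_0)$, and that $-\partial_t\phi-\cL\phi-f(t,x,\phi,\nabla\phi\,\sigma)>0$ there. After adding $|t-t_0|^2+|x-x_0|^4$ to $\phi$, we may assume that the contact is strict. Then there are a closed ball $P$ centered at $(t_0,x_0)$ and $\epsilon>0$ such that $\phi-\epsilon$ is a classical supersolution in $P$ and $u^*\le\phi-\epsilon$ on $\partial P$. For $(t,x)\in P$, compare $Y^{t,x}_s$ with $\phi(s,X^{t,x}_s)-\epsilon$ until $(s,X^{t,x}_s)$ reaches $\partial P$. By Step 1 we get $u\le\phi-\epsilon$ in $P$, which contradicts $u^*(t_0,x_0)=\phi(t_0,x_0)$. The supersolution property is symmetric.

\step{Step 3: The terminal condition.} By the definition of the defect and Lemma \ref{lem:energy},
\[
 \big|u(t,x)-\alpha\big(\underline x-\E\underline X^{t,x}_T\big)-\E g(X^{t,x}_T)\big|\le C(1+\underline x)\sqrt{T-t}.
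\]
Let $(t,x)\to(T,x_0)$ with $x_0\in E$. Then $X^{t,x}_T\to x_0$ in probability, and $\E\underline X^{t,x}_T\le\underline x\to\underline x_0$. By Fatou's and Scheff\'e's lemmas, $\underline X^{t,x}_T\to\underline x_0$ in $L^1$. Since $g$ is continuous and of linear growth, $u(t,x)\to g(x_0)$. This completes the proof of (i).

\step{Step 4: The equivalences.} Clearly (a) implies (b), given (i). If (b) holds, then $X$ is a martingale by (i), and $\underline u_0=\overline u_0$. By \eqref{flow}, $\uY^0=\oY^0$ from every starting point, so (c) follows from Theorem \ref{thm:structure}.

Assume (c). Let $u$ be a subsolution and $v$ a supersolution, and choose $M\ge\max\{1,K\}$ with $|u|,|v|\le M(1+\underline x)$. Fix $(t,x)$ with $t<T$. Let $O_n\uparrow E$ be open sets with compact closure in $E$ that contain $x$. By (A5), the associated times $\tau_n$ of Lemma \ref{lem:subopt} form a localizing sequence. With $V$ from Lemma \ref{lem:lyap}(iii), put
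\[
 \eta_n=g(X_T)\ind_{\{\tau_n=T\}}+V_{\tau_n}\ind_{\{\tau_n<T\}},\qquad Y^n=\cE^f_{\cdot,\tau_n}[\eta_n].
\]
Since $Y^{n+1}\le V$, we have $Y^{n+1}_{\tau_n}\le\eta_n$. By Lemma \ref{lem:limit}, $Y^n$ decreases to a solution in $\G$, which must be the unique solution $Y$. Since $u^*(\tau_n,X_{\tau_n})\le\eta_n$, Lemma \ref{lem:subopt} gives $u^*(t,x)\le Y^n_t$. Hence $u^*(t,x)\le Y_t$. Using $-V$ in place of $V$, we get $Y_t\le v_*(t,x)$. At time $T$ the inequality $u^*\le v_*$ holds by definition. This proves (a), and hence (ii).

Finally, (iii) follows from (ii) and Theorem \ref{thm:test}. The generator \eqref{model} satisfies (A6) because $b$ and $h$ are locally Lipschitz on $[1,\infty)$.
\end{proof}

\end{document}
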